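\documentclass[twoside,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exem}[thm]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\gm{\mathbb{G}_m}
\def\G#1{\mathbb{G}_m^{\wedge #1}}
\def\cX{\mathcal{X}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\sm#1{\mathrm{Sm}_{#1}}
\def\SH{\mathrm{SH}}
\def\SHs{\mathrm{SH}^{S^1}}
\def\DM{\mathrm{DM}}
\def\HZ{\mathrm{H}\Z}
\def\MZ{\mathrm{M}\Z}
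\def\tMZ{\mathrm{M}\tilde\Z}
\def\rH{\mathrm{H}}
\def\bH{\mathbf{H}}
\def\bpi{\boldsymbol{\pi}}
\def\MW{\mathrm{MW}}
\def\M{\mathrm{M}}
\def\st{\mathrm{st}}
\def\et{\text{\rm\'et}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

\title[$\A^1$-homology and MW-motivic cohomology]{$\A^1$-homology and MW-motivic cohomology over number fields and local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Morel's $\A^1$-homology, with integral coefficients and in all degrees, over number fields and their completions. The result applies to a class of spaces containing $\G n$ and $\A^n\setminus 0$ for $n\geq 2$, the groups $\mathrm{SL}_r$ and $\mathrm{Sp}_{2r}$, and their classifying spaces. In the absence of real places, unstable and stable $\A^1$-homology both agree with MW-motivic homology. We determine the contribution of the real places in both cases.
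\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $k$ be a field of characteristic zero and let $\cX$ be a pointed motivic space over $k$. Morel's $\A^1$-homology sheaves $\bH_i^{\A^1}(\cX)$ are obtained by making the reduced chain complex of $\cX$ homotopy invariant, without adding any transfers. This is the homology theory which appears in the Hurewicz theorem of $\A^1$-homotopy theory \cite{Morel12}. It is hard to compute, and little is known beyond the first non-zero sheaf \cite[\S 5.3]{WW}. Inverting $\gm$, then adding MW-transfers, and finally adding ordinary transfers gives a sequence of approximations
\begin{equation}\label{eq:chain}
\bH_i^{\A^1}(\cX)\to \bH_i^{\st}(\cX)\to \bH_i^{\MW}(\cX)\to \bH_i^{\M}(\cX).
\end{equation}
The last term is Suslin homology. For $\cX=\G n$, the values on $k$ of the last two terms are the MW-motivic cohomology group $\rH_{\MW}^{n-i,n}(k,\Z)$ and the motivic cohomology group $\rH^{n-i,n}(k,\Z)$. One of the reasons for which Calm\`es and Fasel introduced MW-motivic cohomology in \cite{CF} was the expectation that it would be close to the stable homology of $\G n$.

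In this article, we determine how close it is over number fields and their completions, and we solve the same problem for the unstable groups. Say that $\cX$ is \emph{$n$-effective} if its $S^1$-suspension spectrum can be built out of spaces of the form $X_+\wedge\G n$ with $X$ smooth. Smooth varieties which are rational or $\A^1$-connected are $1$-effective, while $\mathrm{SL}_r$, $\mathrm{Sp}_{2r}$ and their classifying spaces are $2$-effective. Our first result (Theorem~\ref{thm:cd}) says that transfers make no difference over a field of small cohomological dimension.

\begin{thm*}
Let $n\geq 1$. If $\cX$ is $n$-effective and $\cd(k)\leq n$, then the three maps \eqref{eq:chain} are isomorphisms on $k$ for every $i$.
\end{thm*}

For $n=2$, this covers the $p$-adic fields and the totally imaginary number fields. The statement fails when $k$ can be ordered, and the failure is not the same for the first two theories. Write $C(\cX)$ for the complex computing $\bH_*^{\A^1}(\cX)$, and $C^{\M}(\cX)^{\et}$ for the \'etale version of the Suslin complex. If $v$ is a real place of $k$, let $r_v\cX$ and $r_{\bar v}\cX$ be the topological spaces of real and of complex points, and let $\tilde C_*$ denote reduced singular chains. The following is proved in Theorems \ref{thm:unstable} and \ref{thm:stable}.

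\begin{thm*}
Suppose that $k$ is a number field and $\cX$ is $2$-effective, or that $k=\R$ and $\cX$ is $1$-effective. There is a natural homotopy Cartesian square
\[
\xymatrix{
C(\cX)(k)\ar[r]\ar[d] & C^{\M}(\cX)^{\et}(k)\ar[d]\\
\bigoplus_{v}\tilde C_*(r_v\cX)\ar[r] & \bigoplus_{v}\tilde C_*(r_{\bar v}\cX)^{hC_2}
}
\]
and a long exact sequence
\[
\cdots\to\bigoplus_{v}\bigoplus_{j\geq 0}\tilde\rH_{i-2j-1}(r_v\cX,\Z/2)\to \bH_i^{\st}(\cX)(k)\to\bH_i^{\MW}(\cX)(k)\to\cdots
\]
where $v$ runs through the real places of $k$.
\end{thm*}

These formulas can be made explicit. Over a number field and for $n\geq 2$, the group $\bH_i^{\A^1}(\G n)(k)$ vanishes unless $i\in\{0,n-2,n-1\}$. For $i=n-1$ it is finitely generated, and its rank is the number of archimedean places (Theorem~\ref{thm:spheres}). For instance, the reduced $\A^1$-homology of $\mathrm{SL}_2$ over $\Q$ is $\mathrm K_2^{\MW}(\Q)$ in degree $1$, is $\Z$ in degree $2$, and is zero otherwise. The stable group in degree $2$ is finite. Thus MW-motivic cohomology computes the stable homology of $\G n$ over a number field up to finite $2$-groups, but it can differ from the unstable homology even rationally.

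The proofs go by d\'evissage. Theorems of Levine and Bachmann show that an $n$-effective complex is, up to a highly connected error, an extension of infinite $\PP^1$-loop spectra. These are resolved in turn by modules over MW-motivic cohomology. For such modules, the failure of Galois descent is measured by powers of the fundamental ideal and by Galois cohomology above the weight, and both are controlled by the orderings of the field. We are then left with algebraically closed fields and with $\R$, which we treat by rigidity and Weil restriction.

We now describe the closest earlier work. Over algebraically closed fields and with finite coefficients, the last term of \eqref{eq:chain} was computed by Suslin and Voevodsky \cite{SV96}, and the stable theory by Levine \cite{Levine14}. Their use of rigidity is the model for Section \ref{sec:rigid}. Heller and Ormsby obtained a stable analogue over real closed fields \cite{HO16}, and \'etale descent for motivic spectra after Bott inversion is studied in \cite{BEO}. The idea of resolving unstable objects by infinite $\PP^1$-loop spaces comes from \cite{Levine10,BY20,ABH}, and the Freudenthal theorem of \cite{ABH} compares unstable and stable invariants in a range of degrees over arbitrary fields of characteristic zero. Gluing \'etale information with the topology of the real points goes back to Scheiderer \cite{Scheiderer}, and we use Bachmann's motivic form of this idea \cite{Bachmann18}.

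Finally, the comparison of the $\A^1$-homology of a classifying space with its singular homology belongs to Morel's approach to the Friedlander--Milnor conjecture \cite{Morel11}, which motivated \cite{CF}. We do not prove that conjecture, and Remark~\ref{rem:FM} states what is missing. We do not determine the homology sheaves on fields of large cohomological dimension either (see Remark~\ref{rem:sharp}).

\subsection*{Conventions}
All fields have characteristic zero. We write $\bar F$ for an algebraic closure of $F$, $\cd(F)$ for its cohomological dimension, and $\vcd(F)=\cd(F(\sqrt{-1}))$. The letter $\ell$ denotes a prime, and $C_2=\mathrm{Gal}(\C/\R)$. We denote by $\sm k$ the category of smooth quasi-projective $k$-schemes. Presheaves on $\sm k$ are extended to filtered colimits of smooth $k$-algebras, in particular to all field extensions of $k$. The motivic constructions below commute with extension of the base field \cite[Appendix A]{Hoyois15}.

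We use $\infty$-categories, so fibers and colimits are homotopical. A \emph{space} is a pointed presheaf of simplicial sets on $\sm k$, and we omit suspension spectra from the notation. Complexes of abelian groups are identified with modules over the Eilenberg--MacLane spectrum $\HZ$. We write $E/\ell$ for the cofiber of multiplication by $\ell$ and $E_\Q$ for the rationalization of $E$.

\section{Four homology theories}

\subsection{Spectra}

Let $\SHs(k)$ be the category of $\A^1$-invariant Nisnevich sheaves of spectra on $\sm k$, and let $L$ be the localization functor from presheaves to $\SHs(k)$. A presheaf $E$ is \emph{$r$-connective} if its Nisnevich homotopy sheaves $\bpi_iE$ vanish for $i<r$. It is \emph{bounded below} if this holds for some $r$. The following results are due to Morel \cite{Morel04,Morel05}.

\begin{thm}\label{thm:morel}
The functor $L$ preserves $r$-connective objects, and the functor $\Omega_{\gm}$ on $\SHs(k)$ is exact for the resulting $t$-structure. If $E\in\SHs(k)$ and $U$ is smooth and connected, then $(\bpi_iE)(U)\to\pi_iE(k(U))$ is injective.
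\end{thm}

In particular, connectivity can be tested on fields. Moreover, $E(U)=0$ as soon as $E$ vanishes on all finite extensions of $k(U)$, since its homotopy sheaves then vanish on the small Nisnevich site of $U$.

Let $\sigma:\SHs(k)\rightleftarrows\SH(k):\omega$ be the $\gm$-stabilization adjunction. For $M\in\SH(k)$, we set $\bpi_i(M)_m=\bpi_i\omega(M\wedge\G m)$. We say that $M$ is $r$-connective if these sheaves vanish for $i<r$ and all $m\in\Z$.

Let $\rho:S^0\to\gm$ be the map given by $-1$, and let $M/\rho$ be the cofiber of $\rho:M\to M\wedge\gm$. By \cite{Bachmann18}, $\SH(k)[\rho^{-1}]$ is the category of sheaves of spectra on the space of orderings of $k$, compatibly with field extensions. For $k=\R$ this equivalence is the real realization. If $k$ is a number field and $\rho$ is invertible on $M$, it follows that
\begin{equation}\label{eq:realetale}
\omega M(k)\simeq\bigoplus_{v\text{ real}}\omega M(k_v).
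\end{equation}

We will also use Morel's decomposition $M_\Q=M^+\oplus M^-$. The summand $M^+$ is a rational motive \cite[\S 16.2]{CD}, so $\omega M^+$ satisfies \'etale hyperdescent. On $M^-$, the map $\rho$ is invertible and $h=1+\langle-1\rangle$ is zero. In particular, $M^-$ vanishes over fields which cannot be ordered.

\subsection{MW-motivic cohomology}

Let $\MZ$ and $\tMZ$ be the spectra representing motivic and MW-motivic cohomology \cite{CF,MWbook}. They are $\HZ$-modules, and there are $\HZ$-linear maps $\mathbf 1\wedge\HZ\to\tMZ\to\MZ$. The next statement combines \cite{BF} with \cite[Theorem 17]{Bachmann17}.

\begin{thm}\label{thm:MW}
\begin{enumerate}
\item The fiber $J$ of the unit $\mathbf 1\to\tMZ$ is effective and $1$-connective.
\item The fiber $I$ of $\tMZ\to\MZ$ satisfies $\bpi_i(I)_m=0$ for $i\neq 0$. For $m\geq 0$, the sheaf $\bpi_0(I)_m$ is the power $\mathbf I^{m+1}$ of the fundamental ideal of the Witt sheaf.
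\end{enumerate}
\end{thm}

\begin{defin}
For a space $\cX$, we set
\begin{align*}
C(\cX)&=L(\HZ\wedge\cX), & C^{\st}(\cX)&=\omega\sigma C(\cX),\\
C^{\MW}(\cX)&=\omega(\tMZ\wedge\cX), & C^{\M}(\cX)&=\omega(\MZ\wedge\cX).
\end{align*}
The homotopy sheaves of these four complexes are the terms of \eqref{eq:chain}.
\end{defin}

The first two complexes compute reduced homology in the effective and in the stable $\A^1$-derived category. By \cite{RO08} and Voevodsky's cancellation theorem, $C^{\M}(\cX)$ is the complex underlying the reduced motive of $\cX$ in $\DM^{\mathrm{eff}}(k)$.

\subsection{Effective objects}\label{sec:effective}

For $n\geq 0$, let $\SHs(k)(n)$ and $\SH(k)(n)$ be the localizing subcategories generated by the objects $X_+\wedge\G n$ with $X\in\sm k$. We denote by $f_n$ the right adjoints of their inclusions, and by $s_n$ the cofiber of $f_{n+1}\to f_n$. By resolution of singularities and homotopy purity, each generator lies in the thick subcategory spanned by those for which $X$ is projective.

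The same generators define $t$-structures on these two categories. The functors $\Omega^n_{\gm}$ and $\Omega_{\gm}^n\omega$ from these categories to $\SHs(k)$ are conservative by definition. They are left $t$-exact by adjunction, and right $t$-exact by Theorem~\ref{thm:morel}. It follows that an object is $r$-connective for the new $t$-structure if and only if it is $r$-connective in the previous sense. It also follows that $M\in\SH(k)(n)$ is $r$-connective if and only if $\omega M$ is.

\begin{defin}
We denote by $\cC_n\subset\SHs(k)(n)$ and $\cD_n\subset\SH(k)(n)$ the subcategories of bounded below objects. A space is \emph{$n$-effective} if its suspension spectrum lies in $\SHs(k)(n)$.
\end{defin}

\begin{lem}\label{lem:examples}
\begin{enumerate}
\item For any space $\mathcal Y$, the space $\mathcal Y\wedge\G n$ is $n$-effective. So is $\A^n\setminus 0$ if $n\geq 1$.
\item A pointed smooth connected variety which is birational to an $\A^1$-connected smooth variety is $1$-effective.
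\item The groups $\mathrm{SL}_r$ and $\mathrm{Sp}_{2r}$ are $2$-effective.
\item If a smooth algebraic group $G$ is $n$-effective, so is its bar construction $BG$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear, since $\A^n\setminus 0\simeq S^{n-1}\wedge\G n$.

For (2), we work in the quotient of $\SHs(k)$ by $\SHs(k)(1)$, where we have to show that $X_+\to S^0$ is invertible. If $U\subset X$ is open and dense, then $X/U$ is $1$-effective by homotopy purity. Hence $U_+\to X_+$ is invertible in the quotient, and we may assume that $X$ is $\A^1$-connected. The generic point of $X$ is then homotopic to a rational point, and so is the inclusion of some dense open $U$. Thus the identity of $X_+$ factors, in the quotient, through the split epimorphism $X_+\to S^0$.

In (3), a non-trivial group $G$ of this type is a Zariski locally trivial torsor over some $\A^m\setminus 0$ with $m\geq 2$. As a variety, its structure group $H$ is the product of an affine space with a smaller group of the same type. The cofiber of $G_+\to(\A^m\setminus 0)_+$ is a colimit of spectra $\Sigma U_+\wedge H$, and we conclude by induction.

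For (4), observe that $BG$ is a colimit of the spaces $G^p$, which are stably sums of positive smash powers of $G$.
\end{proof}

\section{D\'evissage}

\subsection{From $S^1$-spectra to $\PP^1$-spectra}

We start with the three theorems on which the d\'evissage rests. The first one is \cite[Theorems 7.1.1 and 9.0.3]{Levine08}.

\begin{thm}[Levine]\label{thm:coniveau}
Let $q\geq 0$. Then $\omega f_q\simeq f_q\omega$. For $E\in\SHs(k)$ and any field $F/k$, the spectrum $f_qE(F)$ is the realization of the simplicial spectrum
\[
m\mapsto\varinjlim_W\fib\big(E(\Delta^m_F)\to E(\Delta^m_F\setminus W)\big),
\]
where $W$ runs through the closed subsets meeting every face in codimension $\geq q$.
\end{thm}

If $E$ is $r$-connective, the term of degree $m$ is $(r-m-1)$-connective, because Nisnevich cohomology vanishes above the dimension. The skeletal filtration then shows that $f_qE$ is $(r-1)$-connective. The theorem also shows that $\omega$ restricts to a functor $\SH(k)(q)\to\SHs(k)(q)$, which is $t$-exact by Section~\ref{sec:effective}. In particular, $\omega\cD_q\subset\cC_q$.

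\begin{thm}[Levine]\label{thm:slices}
Let $q\geq 1$ and let $E\in\SHs(k)$ be bounded below. There is a tower $\cdots\to P_{p+1}\to P_p\to\cdots\to s_qE$ in $\SHs(k)$ such that
\begin{enumerate}
\item each cofiber $P_p/P_{p+1}$ underlies an object of $\DM^{\mathrm{eff}}(k)$;
\item $P_p$ is $p$-connective, and $P_p\simeq s_qE$ for $p\ll 0$.
\end{enumerate}
\end{thm}

The tower and part (1) are \cite[Theorem 1]{Levine10}, and part (2) can be read off from the construction given there. Indeed, $s_qE(X)$ is the realization of a simplicial spectrum whose terms are sums of values of $\Omega^q_{\PP^1}s_qE$ on fields. These terms are uniformly bounded below, and $P_p(X)$ is the realization of their $p$-connective covers.

The third result was conjectured in \cite{BY20} and proved in \cite{Bachmann23}.

\begin{thm}[Bachmann]\label{thm:hearts}
For $q\geq 3$, the functor $\omega:\SH(k)(q)\to\SHs(k)(q)$ induces an equivalence of hearts.
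\end{thm}

\begin{defin}
An exact functor $T$ from $\cC_n$ or $\cD_n$ to spectra has \emph{finite amplitude} if there is an integer $c$ such that $T$ takes $r$-connective objects to $(r-c)$-connective spectra. It is \emph{admissible} if it moreover commutes with direct sums of $0$-connective objects.
\end{defin}

\begin{prop}\label{prop:first}
Let $n\geq 1$ and let $T$ be an exact functor of finite amplitude on $\cC_n$. If $T(\omega M)=0$ for all $M\in\cD_n$, then $T=0$.
\end{prop}

\begin{proof}
Let $E\in\cC_n$ and $q_0=\max(n,3)$. Then $E$ is a finite extension of $f_{q_0}E$ and of the slices $s_qE$ with $n\leq q<q_0$, all of which lie in $\cC_n$.

Consider first the truncations $\tau_{\geq p}f_{q_0}E$ in $\SHs(k)(q_0)$. By Theorem~\ref{thm:hearts}, their successive cofibers lie in $\omega\cD_n$. Thus $T(f_{q_0}E)\simeq T(\tau_{\geq p}f_{q_0}E)$ is $(p-c)$-connective for every $p$, and is therefore zero.

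For a slice, we apply $f_q$ to the tower of Theorem~\ref{thm:slices}. The object $f_qP_p$ lies in $\cC_n$, is $(p-1)$-connective, and is equal to $s_qE$ for $p\ll 0$. By cancellation, we can write $P_p/P_{p+1}=\omega N$ with $N\in\SH(k)$. Then $f_q(P_p/P_{p+1})=\omega f_qN$. As this object is bounded below, $f_qN$ lies in $\cD_n$. We conclude as before that $T(s_qE)=0$.
\end{proof}

\subsection{From $\PP^1$-spectra to MW-motives}

\begin{prop}\label{prop:second}
Let $n\geq 0$ and let $T$ be an admissible functor on $\cD_n$. Suppose that
\begin{enumerate}[(i)]
\item $T(\tMZ/\ell\wedge X_+\wedge\G n)=0$ for every prime $\ell$ and every smooth projective $X$;
\item $T(M_\Q)=0$ for every $M\in\cD_n$.
\end{enumerate}
Then $T=0$.
\end{prop}

\begin{proof}
The functor $T'(M)=T(\tMZ/\ell\wedge M)$ is admissible. By (i) and Section~\ref{sec:effective}, it vanishes on $X_+\wedge\G n$ for all smooth $X$. Let $M\in\cD_n$ be $r$-connective, and let $M_0\to M$ be the sum of all the maps $\Sigma^rX_+\wedge\G n\to M$. It induces an epimorphism on $\bpi_r\Omega^n_{\gm}\omega$, so its cofiber $M_1$ is $(r+1)$-connective. As $T'(M_0)=0$, we have $T'(M)\simeq T'(M_1)$. Iterating, we find that $T'(M)$ is arbitrarily connective, so $T'=0$.

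It follows that $T(M/\ell)\simeq T(J^{\wedge s}\wedge M/\ell)$ for every $s\geq 0$. By Theorem~\ref{thm:MW}, the object $J^{\wedge s}\wedge M/\ell$ lies in $\cD_n$ and is $(r+s)$-connective. Hence $T(M/\ell)=0$ for all $\ell$. The cofiber of $M\to M_\Q$ is $\bigoplus_\ell\varinjlim_aM/\ell^a$, and it is therefore killed by $T$. We conclude by (ii).
\end{proof}

\section{Rigidity}\label{sec:rigid}

We call a presheaf of spectra $E$ \emph{rigid} if $E(\cO^h_{X,x})\to E(k)$ is an equivalence for every smooth $X$ and every $x\in X(k)$. The rigidity theorem of Ananyevskiy and Druzhinin \cite{AD18} says that $\omega M$ is rigid whenever $M\in\SH(k)$ is killed by $ah$ for some integer $a\geq 1$. This applies to $M/\ell$ and to $M^-$, for any $M$.

Let $\tau$ be the topology on $\sm k$ whose coverings are the \'etale families which are jointly surjective on $k$-points. If $k$ is algebraically closed, this is the \'etale topology. If $E$ is rigid, the map from the constant presheaf $E(k)$ to $E$ induces an isomorphism on $\tau$-sheaves of homotopy groups.

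\begin{lem}\label{lem:rigid}
If $E\in\cC_1$, then $E/\ell$ is rigid. For any algebraically closed field $\Omega$ containing $\bar k$, the cofiber of $E(\bar k)\to E(\Omega)$ is rational.
\end{lem}

\begin{proof}
Since $\cO^h_{X,x}$ is a point of the Nisnevich site, the functor
\[
E\mapsto\fib\big(E(\cO^h_{X,x})\to E(k)\big)/\ell
\]
has finite amplitude. The first claim thus follows from Proposition~\ref{prop:first}. Applied over $\bar k$, it shows that the \'etale homotopy sheaves of $E/\ell$ are constant. The second claim follows by taking stalks.
\end{proof}

\subsection{Algebraically closed fields}

\begin{prop}\label{prop:closed}
If $k$ is algebraically closed and $\cX$ is $1$-effective, then the map $C(\cX)(k)\to C^{\M}(\cX)(k)$ is an equivalence.
\end{prop}

\begin{proof}
Write $C$ and $C^{\M}$ for the two complexes, which lie in $\cC_1$. It suffices to treat their reductions modulo $\ell$ and their rationalizations.

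The complex $\cS=\mathrm R\Gamma_{\et}(-,\Z/\ell)$ is an object of $\DM^{\mathrm{eff}}(k)$ with $\cS(k)=\Z/\ell$. Evaluation on $k$ gives a commutative diagram
\[
\xymatrix{
\RHom_{\DM^{\mathrm{eff}}(k)}(C^{\M},\cS)\ar[r]\ar[d] & \RHom(C^{\M}(k),\Z/\ell)\ar[d]\\
\RHom(C,\cS)\ar[r] & \RHom(C(k),\Z/\ell)
}
\]
where the lower left term is computed in complexes of presheaves. The left vertical map is an equivalence by adjunction. The top map is an equivalence for the motive of a smooth scheme by the theorem of Suslin and Voevodsky \cite{SV96}. It is then one in general, as both sides take colimits to limits. By Lemma~\ref{lem:rigid}, the map from the constant presheaf $C(k)$ to $C$ is an \'etale local equivalence modulo $\ell$. Since $\cS$ is an \'etale hypersheaf killed by $\ell$, the bottom map is an equivalence as well. Hence so is the right vertical map, and $C(k)/\ell\simeq C^{\M}(k)/\ell$.

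Next, let $X$ be smooth and let $L_{\et}$ denote \'etale hypersheafification. \'Etale cohomology with rational coefficients vanishes above the dimension. Thus the functor $E\mapsto\fib(E_\Q(X)\to L_{\et}(E_\Q)(X))$ has finite amplitude on $\cC_1$. It vanishes on $\omega\cD_1$, because $M_\Q=M^+$ over $k$. By Proposition~\ref{prop:first}, both $C_\Q$ and $C^{\M}_\Q$ are $\A^1$-invariant \'etale hypersheaves. Now Ayoub has shown that, in characteristic zero and with rational coefficients, adding transfers is an equivalence between the categories of effective \'etale motives without and with transfers \cite[Th\'eor\`eme B.1]{Ayoub14}. The map $C_\Q\to C^{\M}_\Q$ is the unit of this equivalence.
\end{proof}

\subsection{Real and complex points}

Let $k$ be $\R$ or $\C$. We denote by $r_k$ the colimit preserving functor from presheaves of spectra to spectra which takes $X_+$ to the suspension spectrum of the topological space $X(k)_+$. It inverts motivic equivalences, so $r_kC(\cX)=\tilde C_*(r_k\cX)$. The map from the constant presheaf $E(k)$ to $E$ induces a map $E(k)\to r_kE$, whose cofiber we denote by $D_k(E)$. The functor $D_k$ commutes with colimits of presheaves.

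\begin{lem}\label{lem:realization}
If $E$ is a rigid presheaf, then $D_k(E)=0$. Consequently, $D_k(E)$ is rational for every $E\in\cC_1$.
\end{lem}

\begin{proof}
For a spectrum $\Lambda$, set $\cS_\Lambda(X)=\Map(X(k)_+,\Lambda)$, so that $\Map(N,\cS_\Lambda)=\Map(r_kN,\Lambda)$ for any presheaf $N$. A $\tau$-covering induces on $k$-points a jointly surjective family of local homeomorphisms. Hence $\cS_\Lambda$ is a $\tau$-sheaf. It is hypercomplete, being the limit of the truncated sheaves $\cS_{\tau_{\leq m}\Lambda}$.

Let $N$ be the cofiber of $E(k)\to E$. If $E$ is rigid, the $\tau$-sheaves of homotopy groups of $N$ vanish. Thus $\Map(r_kN,\Lambda)=0$ for all $\Lambda$, and $D_k(E)=r_kN=0$. The second claim follows from Lemma~\ref{lem:rigid}.
\end{proof}

\begin{prop}\label{prop:real}
Let $k=\R$ and $E\in\cC_1$. The square
\[
\xymatrix{
E(\R)\ar[r]\ar[d] & E(\C)^{hC_2}\ar[d]\\
r_\R E\ar[r] & (r_\C E)^{hC_2}
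}
\]
is Cartesian.
\end{prop}

\begin{proof}
We have to show that $D_\R(E)\to D_\C(E)^{hC_2}$ is an equivalence. By Lemma~\ref{lem:realization}, neither side changes if we replace $E$ by $E_\Q$.

For a presheaf $N$ on $\sm\R$, let $N'$ be the presheaf $X\mapsto N(X\times_\R\C)$ with its action of $C_2$. The functor $N\mapsto N'$ preserves colimits of presheaves. It takes a smooth scheme $Y$ to the Weil restriction of $Y_\C$, whose space of real points is $Y(\C)$. We obtain natural equivariant identifications $r_\R N'\simeq r_\C N$ and $D_\R(N')\simeq D_\C(N)$. Rationally, the invariants of $C_2$ are a direct summand, and so they commute with $D_\R$. The fiber of $D_\R(E)\to D_\C(E)^{hC_2}$ is therefore $D_\R(E^-)$, where
\[
E^-=\fib\big(E_\Q\to(E'_\Q)^{hC_2}\big).
\]

By Lemma~\ref{lem:realization}, it remains to see that $E^-$ is rigid. For $x\in X(\R)$, both $\cO^h_{X,x}$ and $\cO^h_{X,x}\otimes_\R\C$ are henselian local rings. Hence $E\mapsto\fib(E^-(\cO^h_{X,x})\to E^-(\R))$ has finite amplitude, and Proposition~\ref{prop:first} reduces us to the case $E=\omega M$. Then $E^-=\omega M^-$, since $\omega M^+$ satisfies Galois descent and $M^-$ vanishes over $\C$. This presheaf is rigid by \cite{AD18}.
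\end{proof}

\section{Galois descent}

Let $E$ be a presheaf of spectra and let $F/k$ be a field. We write $E^{\et}(F)$ for the continuous homotopy fixed points of $\mathrm{Gal}(\bar F/F)$ on $E(\bar F)$. In other words, we sheafify $E$ on the small \'etale site of $F$ and take the global sections of the limit of its Postnikov tower. There is a spectral sequence
\[
\rH^s(F,\pi_tE(\bar F))\Rightarrow\pi_{t-s}E^{\et}(F),
\]
and $E^{\et}(\R)=E(\C)^{hC_2}$. The goal of this section is to study the exact functor
\[
\Phi_F(E)=\fib\big(E(F)\to E^{\et}(F)\big).
\]
Note that $\Phi_F(E)=E(F)$ when $E(\bar F)=0$.

\subsection{MW-motives of projective varieties}

\begin{lem}\label{lem:vanishing}
Let $N\in\SH(k)$, let $n\geq 0$ and let $F/k$ be a field. Suppose that $\bpi_*(N)_{n+d}(K)=0$ for every $d\geq 0$ and every finitely generated extension $K/F$ of transcendence degree $d$. Then $\omega(N\wedge M)(F)=0$ for all $M\in\SH(k)(n)$.
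\end{lem}

\begin{proof}
The functor $M\mapsto\omega(N\wedge M)(F)$ preserves colimits. We may thus suppose that $M=X_+\wedge\G n$, with $X$ smooth and projective of pure dimension $d$. By Atiyah duality, $X_+$ is dual to the Thom spectrum $\mathrm{Th}_X(-T_X)$. Hence $\omega(N\wedge M)(F)$ is the spectrum of global sections of the sheaf
\[
U\mapsto\Map(\mathrm{Th}_U(-T_X),N\wedge\G n)
\]
on the small Nisnevich site of $X_F$. Over an open subset on which $T_X$ is trivial, this sheaf is $\Sigma^d\omega(N\wedge\G{(n+d)})$. It vanishes by the hypothesis and Theorem~\ref{thm:morel}.
\end{proof}

Let $(\MZ/\ell)_{\et}$ be the spectrum representing \'etale cohomology with coefficients in the sheaves $\mu_\ell^{\otimes m}$. We denote by $N_\ell$ the fiber of $\tMZ/\ell\to(\MZ/\ell)_{\et}$.

\begin{lem}\label{lem:N}
Let $M\in\SH(k)(n)$ with $n\geq 0$, and let $F/k$ be a field.
\begin{enumerate}
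\item If $\cd(F)\leq n$, then $\omega(I\wedge M)(F)=0$ and $\omega(N_\ell\wedge M)(F)=0$.
\item If $\vcd(F)\leq n$, then $\omega(N_\ell\wedge M/\rho)(F)=0$, and the map
\[
\omega(N_\ell\wedge M)(F)\to\omega(N_\ell\wedge M[\rho^{-1}])(F)
\]
is an equivalence.
\item If $M=X_+\wedge\G n$ with $X$ smooth and projective, then for any $F$ we have
\[
\Phi_F\,\omega(\tMZ/\ell\wedge M)\simeq\omega(N_\ell\wedge M)(F).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the fiber of $\MZ/\ell\to(\MZ/\ell)_{\et}$, so that there is a cofiber sequence $I/\ell\to N_\ell\to B$. Let $K$ be a field and $m\geq 0$. By the norm residue theorem \cite{Voevodsky11}, the groups $\bpi_*(B)_m(K)$ are, up to indexing, the groups $\rH^a(K,\mu_\ell^{\otimes m})$ with $a>m$. By Theorem~\ref{thm:MW}, we have $\bpi_*(I)_m(K)=\mathrm I^{m+1}(K)$.

If $\cd(K)\leq m$, all these groups vanish. For the fundamental ideal, this follows from the Milnor conjecture \cite{OVV} and the Arason--Pfister theorem. Since an extension of transcendence degree $d$ raises $\cd$ by at most $d$, part (1) follows from Lemma~\ref{lem:vanishing}.

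Suppose now that $\vcd(K)\leq m$. The groups $\rH^a(K,\mu_\ell^{\otimes m})$ with $a>m$ vanish for odd $\ell$. For $\ell=2$, the long exact sequence of the extension $K(\sqrt{-1})/K$ shows that multiplication by $\rho$ is an isomorphism $\rH^a(K,\Z/2)\to\rH^{a+1}(K,\Z/2)$ for $a>m$. Next, we have $\mathrm I^{m+1}(K(\sqrt{-1}))=0$. By \cite[Corollary 35.27]{EKM}, the group $\mathrm I^{m+1}(K)$ is then torsion-free and equal to $2\,\mathrm I^m(K)$. The map $\rho:\mathrm I^{m+1}(K)\to\mathrm I^{m+2}(K)$, which is multiplication by $\pm2$, is therefore bijective. Thus Lemma~\ref{lem:vanishing} applies to $N_\ell/\rho$. This gives the first claim of (2), and the second one follows by applying the first to the objects $M\wedge\G j$.

For (3), we may assume that $X$ has pure dimension $d$. By duality,
\[
\omega\big((\MZ/\ell)_{\et}\wedge M\big)(F)\simeq\mathrm R\Gamma_{\et}(X_F,\mu_\ell^{\otimes(n+d)})[n+2d],
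\]
which satisfies Galois descent. Hence $\Phi_F\,\omega(\tMZ/\ell\wedge M)\simeq\Phi_F\,\omega(N_\ell\wedge M)$. It remains to observe that $\omega(N_\ell\wedge M)(\bar F)=0$ by (1).
\end{proof}

\subsection{Descent and the Hasse principle}

\begin{prop}\label{prop:descent}
If $n\geq 1$ and $\cd(k)\leq n$, then $\Phi_k(E)=0$ for every $E\in\cC_n$.
\end{prop}

\begin{proof}
The cohomology of a discrete Galois module over $k$ vanishes in degrees $>n+1$ and commutes with direct sums. Thus $\Phi_k$ is admissible, and so is $\Phi_k\omega$. The latter functor satisfies condition (i) of Proposition~\ref{prop:second} by parts (1) and (3) of Lemma~\ref{lem:N}. It satisfies (ii) because $k$ cannot be ordered. Hence $\Phi_k\omega=0$ on $\cD_n$, and we conclude by Proposition~\ref{prop:first}.
\end{proof}

\begin{prop}\label{prop:hasse}
Let $k$ be a number field and let $E\in\cC_2$. Then the map
\[
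\Phi_k(E)\to\bigoplus_{v\text{ \rm real}}\Phi_{k_v}(E)
\]
is an equivalence.
\end{prop}

\begin{proof}
Let $T(E)$ be its fiber. We first check that $T$ is admissible. As evaluation on a field is admissible, it suffices to treat the fibers of the two maps
\[
E^{\et}(k)\to\bigoplus_vE(\bar k)^{hG_v}\to\bigoplus_vE(\bar k_v)^{hG_v},
\]
where $G_v\simeq C_2$ is a decomposition group and $\bar k_v\simeq\C$.

The map $\rH^s(k,A)\to\bigoplus_v\rH^s(G_v,A)$ is bijective for $s\geq 3$ when $A$ is a discrete torsion module \cite[Chapter VIII, \S 6]{NSW}. Using the sequence $0\to A\to A\otimes\Q\to A\otimes\Q/\Z\to 0$ for torsion-free $A$, we see that the corresponding relative cohomology vanishes in degrees $\geq 5$ for every discrete module. It also commutes with direct sums. Hence the first fiber is admissible. By Lemma~\ref{lem:rigid}, the fiber of $E(\bar k)\to E(\bar k_v)$ is rational, so its homotopy fixed points are a direct summand of it. Hence the second fiber is admissible too.

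We now apply Proposition~\ref{prop:second} to $T\omega$. We have $\vcd(k)\leq 2$ and $\vcd(k_v)=0$. Let $M=X_+\wedge\G 2$ with $X$ smooth and projective, and let $F$ be $k$ or $k_v$. Parts (2) and (3) of Lemma~\ref{lem:N} give
\[
\Phi_F\,\omega(\tMZ/\ell\wedge M)\simeq\omega(N_\ell\wedge M[\rho^{-1}])(F),
\]
and condition (i) follows from \eqref{eq:realetale}. For any $M\in\cD_2$, we have $\Phi_F(\omega M_\Q)\simeq\omega M^-(F)$, so (ii) also follows from \eqref{eq:realetale}. Thus $T\omega=0$, and $T=0$ by Proposition~\ref{prop:first}.
\end{proof}

The last statement of this section is only needed for stable homology.

\begin{prop}\label{prop:rho}
If $k=\R$ and $M\in\cD_0$, then $\Phi_\R\,\omega(M/\rho)=0$.
\end{prop}

\begin{proof}
Let $r_\C$ also denote the complex realization on $\SH(\R)$, with its action of $C_2$. By \cite{Levine14}, the equivariant map $\omega N(\C)\to r_\C N$ is an equivalence for every effective torsion spectrum $N$. Hence it has rational cofiber for $N=M/\rho$. The realization of $\rho$ is the inclusion of the two fixed points in a circle with a reflection, so $r_\C(M/\rho)\simeq\Sigma r_\C M\wedge(C_2)_+$. The homotopy fixed points of this induced spectrum are $\Sigma r_\C M$. Together, these facts show that $M\mapsto\omega(M/\rho)(\C)^{hC_2}$ is admissible on $\cD_0$. So is, therefore, the functor $M\mapsto\Phi_\R\,\omega(M/\rho)$.

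This functor satisfies condition (i) of Proposition~\ref{prop:second} by parts (2) and (3) of Lemma~\ref{lem:N}. It satisfies (ii) because $M^-/\rho=0$.
\end{proof}

\section{The comparison theorems}

\subsection{Fields of small cohomological dimension}

\begin{thm}\label{thm:cd}
Let $n\geq 0$, let $\cX$ be an $n$-effective space, and let $U$ be a smooth connected scheme such that $\cd(k(U))\leq n$. Then the maps
\[
C^{\st}(\cX)(U)\to C^{\MW}(\cX)(U)\to C^{\M}(\cX)(U)
\]
are equivalences. If $n\geq 1$, so is $C(\cX)(U)\to C^{\st}(\cX)(U)$.
\end{thm}

\begin{proof}
By the observation following Theorem~\ref{thm:morel}, a map in $\SHs(k)$ is an equivalence on $U$ if it is an equivalence on all fields $F/k$ with $\cd(F)\leq n$. For $C^{\MW}(\cX)\to C^{\M}(\cX)$, this is Lemma~\ref{lem:N}(1).

Suppose that $n\geq 1$. Then $C(\cX)$ and $C^{\M}(\cX)$ lie in $\cC_n$. They agree on $\bar F$ by Proposition~\ref{prop:closed}, and hence on $F$ by Proposition~\ref{prop:descent}. Thus $C(\cX)(U)\to C^{\M}(\cX)(U)$ is an equivalence.

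For any $n\geq 0$, we have
\[
C^{\st}(\cX)\simeq\varinjlim_j\Omega^j_{\gm}C(\cX\wedge\G j)
\quad\text{and}\quad
C^{\M}(\cX)\simeq\Omega^j_{\gm}C^{\M}(\cX\wedge\G j).
\]
The value of $\Omega^j_{\gm}E$ on $U$ is a natural direct summand of $E(U\times\gm^j)$. The space $\cX\wedge\G j$ is $(n+j)$-effective, and the function field of $U\times\gm^j$ has cohomological dimension at most $n+j$. The previous paragraph thus applies for every $j\geq 1$, and gives $C^{\st}(\cX)(U)\simeq C^{\M}(\cX)(U)$. The remaining claims follow by two out of three.
\end{proof}

\begin{exem}
Let $U$ be a smooth complex variety of dimension $d$. In weights $q\geq d$, the cohomology of $U$ represented by the unit of the stable $\A^1$-derived category agrees with $\rH^{p,q}_{\MW}(U,\Z)$ for all $p$. Over a $p$-adic field or a totally imaginary number field, the same holds for $q\geq d+2$.
\end{exem}

\begin{rem}\label{rem:sharp}
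Some bound on the cohomological dimension is necessary. After localization at $3$, the sheaf $\bH_1^{\st}(\G n)$ is $\bpi_1(\mathbf 1)_n$. By \cite{RSO19}, the multiples of the Hopf map $\nu$ form a subsheaf $\mathbf K^{\M}_{n+2}/3$ of the latter. As $\nu$ maps to $\bpi_1(\tMZ)_{-2}=0$, this subsheaf dies in MW-motivic cohomology.
\end{rem}

\subsection{Number fields}

In this subsection, $v$ runs through the real places of $k$. If $k=\R$, there is a single one.

\begin{thm}\label{thm:unstable}
Suppose that $k$ is a number field and $\cX$ is $2$-effective, or that $k=\R$ and $\cX$ is $1$-effective. Then there is a natural Cartesian square
\[
\xymatrix{
C(\cX)(k)\ar[r]\ar[d] & C^{\M}(\cX)^{\et}(k)\ar[d]\\
\bigoplus_{v}\tilde C_*(r_v\cX)\ar[r] & \bigoplus_{v}\tilde C_*(r_{\bar v}\cX)^{hC_2}.
}
\]
\end{thm}

\begin{proof}
Let $E=C(\cX)$, and consider the diagram
\[
\xymatrix{
E(k)\ar[r]\ar[d] & \bigoplus_vE(k_v)\ar[r]\ar[d] & \bigoplus_v\tilde C_*(r_v\cX)\ar[d]\\
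E^{\et}(k)\ar[r] & \bigoplus_vE^{\et}(k_v)\ar[r] & \bigoplus_v\tilde C_*(r_{\bar v}\cX)^{hC_2}.
}
\]
The left square is Cartesian by Proposition~\ref{prop:hasse} if $k$ is a number field, and trivially if $k=\R$. The right one is Cartesian by Proposition~\ref{prop:real}. Finally, $E^{\et}(k)\to C^{\M}(\cX)^{\et}(k)$ is an equivalence by Proposition~\ref{prop:closed}.
\end{proof}

In what follows, $\Z(m)$ denotes in the cohomology of $C_2$ the group $\Z$ with action $(-1)^m$. For $a>0$, the group $\rH^a(C_2,\Z(m))$ is $\Z/2$ if $a-m$ is even, and is zero otherwise.

\begin{thm}\label{thm:stable}
Suppose that $k$ is a number field and $\cX$ is $2$-effective, or that $k=\R$ and $\cX$ is any space. Then the fiber of $C^{\st}(\cX)(k)\to C^{\MW}(\cX)(k)$ is
\[
\bigoplus_v\bigoplus_{j\geq 0}\tilde C_*(r_v\cX,\Z/2)[2j+1].
\]
\end{thm}

\begin{proof}
Let $P\in\cD_0$ be the fiber of $\mathbf 1\wedge\HZ\to\tMZ$, and let $M=P\wedge\cX$. We have to compute $\omega M(k)$. By Theorem~\ref{thm:cd}, the presheaves $\omega(M\wedge\G j)$ with $j\geq 0$ vanish on algebraically closed fields. On these presheaves, $\Phi_F$ is therefore evaluation on $F$. Proposition~\ref{prop:hasse} now reduces us to the case $k=\R$. Proposition~\ref{prop:rho}, applied to the objects $M\wedge\G j$, then gives
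\[
\omega M(\R)\simeq\omega(M[\rho^{-1}])(\R)\simeq r_\R P\wedge r_\R\cX,
\]
where $r_\R P$ is the real realization of $P$.

The spectrum $r_\R P$ is the fiber of $\HZ\to r_\R\tMZ$. This map is an isomorphism on $\pi_i$ for $i\leq 0$ by Theorem~\ref{thm:MW}(1). For $i>0$, Theorem~\ref{thm:MW}(2) and the norm residue theorem give
\[
\pi_ir_\R\tMZ=\varinjlim_m\rH^{m-i,m}(\R,\Z)=\varinjlim_m\rH^{m-i}_{\et}(\R,\Z(m)),
\]
the transition maps being multiplication by $\rho$. The realization map from the motivic complex of weight $m$ of $\C$ to the $C_2$-module $\Z(m)$ has rational cofiber. The terms coming from this cofiber die in the colimit, since $2\rho=0$ in motivic cohomology. We are left with $\varinjlim_m\rH^{m-i}(C_2,\Z(m))$, whose transition maps are bijective for $m>i$. This colimit is $\Z/2$ for even $i$ and zero for odd $i$.

Thus $\pi_ir_\R P$ is $\Z/2$ for odd positive $i$, and is zero otherwise. Being an $\HZ$-module, $r_\R P$ is the sum of its shifted homotopy groups.
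\end{proof}

\begin{rem}\label{rem:FM}
Let $k$ be $\R$ or $\C$ and let $G$ be a split reductive group over $k$. As $G$ is rational, $BG$ is $1$-effective. Milnor's conjecture for the Lie group $G(k)$ predicts that the composite
\[
\tilde C_*(BG(k)^{\mathrm{discrete}})\to C(BG)(k)\to\tilde C_*(BG(k)^{\mathrm{top}})
\]
is an equivalence modulo $\ell$. The second map is one by Lemma~\ref{lem:realization}. The conjecture is thus equivalent to the same assertion for the first map, a form of the weak homotopy invariance of \cite{Morel11}. Our methods do not apply to that map, because the presheaf $X\mapsto\tilde C_*(BG(X))$ does not lie in $\SHs(k)$.
\end{rem}

\section{The homology of spheres over a number field}

Let $k$ be a number field with $r_1$ real places and $r_2$ complex places, and let $n\geq 2$. We abbreviate by $\rH^j$ the \'etale motivic cohomology group $\rH^j_{\et}(k,\Z(n))$, which is $\rH^{j,n}(k,\Z)$ for $j\leq n+1$. We use the following standard consequences of the theorems of Borel, Quillen, Soul\'e and Poitou--Tate, combined with the norm residue theorem (see \cite[Chapter VI]{Weibel}).
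\begin{enumerate}[(a)]
\item $\rH^j=0$ for $j\leq 0$, and $\rH^j_{\et}(k,\Q(n))=0$ for $j\neq 1$.
\item $\rH^1$ is finitely generated, of rank $r_2$ for even $n$ and of rank $r_1+r_2$ for odd $n$.
\item The map $\rH^s(k,\Q/\Z(n))\to\bigoplus_{v\text{ real}}\rH^s(k_v,\Q/\Z(n))$ is bijective for $s\geq 2$.
\end{enumerate}
For $\cX=\G n$, the right vertical map of Theorem~\ref{thm:unstable} induces homomorphisms
\[
c^j:\rH^j\to\rH^j(C_2,\Z(n))^{r_1}.
\]
With finite coefficients, the corresponding maps are the restrictions in Galois cohomology. Recall also that $\bH_0^{\A^1}(\G n)(k)=\mathrm K_n^{\MW}(k)$ by \cite{Morel12}.

\begin{thm}\label{thm:spheres}
Write $H_i=\bH_i^{\A^1}(\G n)(k)$.
\begin{enumerate}
\item $H_i=0$ unless $i\in\{0,n-2,n-1\}$.
\item There is an exact sequence
\[
0\to\rH^0(C_2,\Z(n))^{r_1}\to H_{n-1}\to\ker c^1\to 0.
\]
The group $H_{n-1}$ is finitely generated of rank $r_1+r_2$, and it is free if $r_1>0$.
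\item If $n\geq 3$, there is an exact sequence $0\to\coker c^1\to H_{n-2}\to\ker c^2\to 0$.
\end{enumerate}
\end{thm}

\begin{proof}
The reduced chain complexes of the real and complex points of $\G n$ are $\Z$ and $\Z(n)[n]$. For $i\geq 1$, Theorem~\ref{thm:unstable} therefore gives exact sequences
\begin{equation}\label{eq:short}
0\to\coker c^{n-i-1}\to H_i\to\ker c^{n-i}\to 0.
\end{equation}
For $j\geq 3$, the Bockstein homomorphisms identify $c^j$ with the map of (c) for $s=j-1$, thanks to (a). Hence $c^j$ is bijective. The map $c^2$ is surjective, because its target is generated by the Bocksteins of the groups $\rH^1(k_v,\Z/2)$ and $k^\times\to\bigoplus_vk_v^\times/2$ is onto. For $j\leq 0$ the source of $c^j$ is zero, and for $j<0$ so is its target. Together with (b), these facts and \eqref{eq:short} give everything except the freeness of $H_{n-1}$.

The $\ell$-torsion of $H_{n-1}$ is a quotient of $\pi_n(C(\G n)(k)/\ell)$. By Theorem~\ref{thm:unstable} reduced modulo $\ell$, this group is the kernel of
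\[
\rH^0(k,\mu_\ell^{\otimes n})\to\bigoplus_{v\text{ real}}\rH^0(k_v,\mu_\ell^{\otimes n}),
\]
which is zero when $r_1>0$.
\end{proof}

\begin{exem}
Since $\mathrm{SL}_2\simeq S^1\wedge\G 2$, we have $\bH_i^{\A^1}(\mathrm{SL}_2)(k)=0$ for $i\geq 3$, and
\[
\bH_2^{\A^1}(\mathrm{SL}_2)(k)\simeq
\begin{cases}
\Z^{r_1+r_2} & \text{if $r_1>0$,}\\
\rH^{1,2}(k,\Z)=\mathrm K_3^{\mathrm{ind}}(k) & \text{if $r_1=0$.}
\end{cases}
\]
\end{exem}

\begin{exem}
By Theorem~\ref{thm:stable}, the map $\bH_i^{\st}(\G n)(k)\to\rH_{\MW}^{n-i,n}(k,\Z)$ is bijective for $i=0$. For odd $i>0$ it is surjective, and its kernel is a quotient of $(\Z/2)^{r_1}$. For even $i>0$ it is injective, and its cokernel is a subgroup of $(\Z/2)^{r_1}$.

In particular, let $k=\Q$ and let $n$ be even. Then $\rH^{1,n}_{\MW}(\Q,\Z)=\rH^{1,n}(\Q,\Z)$ is finite, and so is $\bH^{\st}_{n-1}(\G n)(\Q)$. On the other hand, $\bH^{\A^1}_{n-1}(\G n)(\Q)\simeq\Z$.
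\end{exem}

\end{document}
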